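\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\varepsilon}

\title{The B\l ocki--Dinew estimate by slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the interior Laplacian bound of B\l ocki and Dinew for plurisubharmonic $W^{2,p}$ solutions, $p>n(n-1)$, of the nondegenerate complex Monge--Amp\`ere equation. It uses no pluripotential theory and no auxiliary equation. The new step is a weighted Sobolev inequality obtained by integrating over parallel complex hyperplanes. Moser iteration does the rest.
\end{abstract}

\maketitle

\section*{Introduction}

This note gives an elementary proof of the following result of B\l ocki and Dinew \cite{BD}. Subscripts $j$, $\bar k$ stand for $\partial/\partial z_j$, $\partial/\partial\bar z_k$, and $\Delta u=\sum_j u_{j\bar j}$.

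\begin{theorem}
Let $\Omega\subset\C^n$ be a domain, $n\ge2$, and let $p>n(n-1)$. Suppose that a plurisubharmonic function $u\in W^{2,p}(\Omega)$ satisfies
\begin{equation}\label{ma}
\det(u_{j\bar k})=\psi,\qquad 0<\psi\in C^{1,1}(\Omega).
\end{equation}
Then $\Delta u\le C$ almost everywhere on each $\Omega'\Subset\Omega$, with $C$ determined by $n$, $p$, $\operatorname{dist}(\Omega',\partial\Omega)$, $\inf_\Omega\psi$, $\|\psi\|_{C^{1,1}(\Omega)}$ and $\|\Delta u\|_{L^p(\Omega)}$.
\end{theorem}

Equation \eqref{ma} is understood almost everywhere. For such $u$, mollification shows that this agrees with the weak sense of \cite{BT}. When $\psi$ is smooth, the Theorem and the Evans--Krylov theory imply that $u$ is smooth (see \cite{BD}).

The proof in \cite{BD} constructs a barrier by solving a second Monge--Amp\`ere equation, and bounds it by Ko\l odziej's $L^\infty$ estimate \cite{K}. That estimate now has a short proof on compact K\"ahler manifolds \cite{GSS}, which still relies on Yau's theorem. He \cite{H} used Moser iteration to treat $C^3$ solutions when $p>n^2$. Wang and Zhou \cite{WZ} ran the iteration for $p>n(n-1)$, even with $\psi\in C^1$, after deriving Sobolev inequalities from estimates for the Green function of the linearized operator. A recent maximum principle argument \cite{D} applies to $u\in C^{1,\alpha}$ with $\alpha>1-2/n$, a hypothesis that Morrey's embedding supplies only for $p>n^2$.

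The Theorem fails for $p<n(n-1)$, as B\l ocki's example
\[
(1+|z_1|^2)\,|(z_2,\dots,z_n)|^{2-2/n}
\]
shows \cite{B}. The endpoint $p=n(n-1)$, which we do not treat, was settled by Wang, Wang and Zhou \cite{WWZ}. They raise the integrability of $\Delta u$ and then appeal to the Theorem, so the proof below can also serve as their last step.

Our main tool concerns the cofactor matrix $U=(U^{j\bar k})$ of $(u_{j\bar k})$. Summing over repeated indices, for real $f$ we put
\[
Lf=U^{j\bar k}f_{j\bar k},\qquad
|\partial f|_U^2=U^{j\bar k}f_jf_{\bar k},\qquad
S=\operatorname{tr}U .
\]

\begin{lemma}
Let $u$ be as in the Theorem, and let $\Omega$ contain the closure of the unit ball $B$. There is $\chi=\chi(n,p)>1$ such that for all real $f\in C_0^\infty(B)$
\begin{equation}\label{sob}
\Big(\int_B|f|^{2\chi}S\Big)^{1/\chi}\le C\int_B|\partial f|_U^2,
\end{equation}
where $C$ depends only on $n$, $p$, $\inf_B\psi$ and $\|\Delta u\|_{L^p(B)}$.
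\end{lemma}

The exponent arises as follows. We have $U^{-1}\in L^p$ and $U\in L^s$ with $s=p/(n-1)$. In real dimension $d$, Moser iteration for such coefficients works when $1/p+1/s<2/d$ \cite{T}. This means $p>n^2$ for $d=2n$, and $p>n(n-1)$ for $d=2n-2$. We therefore apply the ordinary Sobolev inequality on complex hyperplanes, and pass from one hyperplane to another using the fact that $U$ is divergence free.

Gaining dimensions in this way has precedents. Bella and Sch\"affner \cite{BS} gain one for general linear equations by using the Sobolev inequality on spheres, and Urbas \cite{U} gained one for real Hessian equations. Closest to the Lemma is the argument of \cite{WWZ}, where the weight $S$ also appears. There two dimensions are gained by combining a monotonicity formula with the Chiarenza--Frasca inequality, neither of which is needed here. The iteration below is Moser's \cite{M}. The subsolution to which we apply it comes from \cite{BT} and \cite{BD}, and we include its short derivation.

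Beyond calculus and H\"older's inequality, we use only two cases of the Sobolev embedding theorem \cite[Chapter 7]{GT}. The first is
\[
\|g\|_r\le C(d,t)\|\nabla g\|_t,\qquad 1\le t<d,\quad \frac1r=\frac1t-\frac1d,
\]
for compactly supported $g\in W^{1,t}(\mathbb R^d)$. The second is $W^{2,p}(B)\subset C(\bar B)\cap W^{1,2p}(B)$ for $p>n$.

\section*{Proof of the Theorem}

The letter $C$ denotes constants controlled by the quantities listed in the statement being proved, and $B_\rho=\{|z|<\rho\}$. Replacing $u$ by $\delta^{-2}u(z_0+\delta z)$, where $z_0\in\Omega'$ and $2\delta=\min\{1,\operatorname{dist}(\Omega',\partial\Omega)\}$, we reduce the Theorem to bounding $\Delta u$ on $B_{1/2}$ when $\Omega=B_2$. Note that $p>n$.

If $\lambda_j>0$ are the eigenvalues of $(u_{j\bar k})$, those of $U$ are $\psi/\lambda_j=\prod_{k\ne j}\lambda_k$. Hence, almost everywhere,
\begin{equation}\label{ell}
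|\nabla f|^2\le C\,\Delta u\,|\partial f|_U^2,\qquad
n\psi^{1-1/n}\le S\le(\Delta u)^{n-1}.
\end{equation}
Moreover, for each $j$ and each compactly supported $g\in W^{1,p}(B)$,
\begin{equation}\label{div}
\int_B U^{j\bar k}g_{\bar k}=0 .
\end{equation}
Indeed, for smooth $u$ and $g$ the integrand is the coefficient of the $\bar\partial$-exact form $\bar\partial u_1\wedge\dots\wedge\bar\partial g\wedge\dots\wedge\bar\partial u_n$, with $g$ in the $j$th place. The general case follows by mollification, since each term is a product of $n<p$ functions in $L^p$.

\begin{proof}[Proof of the Lemma]
We may assume that $\int_B|\partial f|_U^2=1$. By symmetry it suffices to bound $\int_B|f|^{2\chi}a$, where $a=U^{1\bar1}$. Write $z=(\zeta,z')\in\C\times\C^{n-1}$ and integrate over the slices of $B$ on which $\zeta$ is fixed:
\[
F(\zeta)=\int f^2a\,dz',\qquad
E(\zeta)=\int|\partial f|_U^2\,dz',\qquad
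H(\zeta)=\int(\Delta u)^p\,dz'.
\]
These functions are integrable and vanish outside the unit disc, with $\|E\|_1=1$ and $\|H\|_1\le C$.

We first estimate $F$. Take $j=1$ and $g=\varphi(\zeta)f^2$ in \eqref{div}, where $\varphi\in C_0^\infty(\C)$. This gives, in the sense of distributions,
\[
F_{\bar\zeta}=2\int f\,U^{1\bar k}f_{\bar k}\,dz'.
\]
By the Cauchy--Schwarz inequality for $U$ we have $|U^{1\bar k}f_{\bar k}|^2\le a\,|\partial f|_U^2$. Since $F$ is real, it follows that $|\nabla F|=2|F_{\bar\zeta}|\le4\sqrt{FE}$. Thus $F\in W^{1,1}(\C)\subset L^2(\C)$ and
\[
\|F\|_2\le C\|\nabla F\|_1\le C\|F\|_1^{1/2}\le C\|F\|_2^{1/2}.
\]
Therefore
\begin{equation}\label{F}
\|F\|_2\le C.
\end{equation}

Next we work on a single slice, of real dimension $2n-2$. Define $t$, $r$, $s$ by
\[
\frac1t=\frac12+\frac1{2p},\qquad
\frac1r=\frac1t-\frac1{2n-2},\qquad
\frac1s=\frac{n-1}p ,
\]
so that $1<t<2\le2n-2$. The Sobolev and H\"older inequalities and \eqref{ell} give, for almost every $\zeta$ and with norms taken in $z'$,
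\[
\|f\|_r\le C\|\nabla_{z'}f\|_t\le CE^{1/2}H^{1/(2p)},\qquad
\|a\|_s\le H^{1/s}.
\]
The hypothesis $p>n(n-1)$ says exactly that
\[
\frac2r+\frac1s=1+\frac np-\frac1{n-1}<1 .
\]
Hence the number $\sigma$ defined by $\sigma(1-1/s)=1/(2r)$ lies in $(0,1/4)$, and $\chi:=5/4-\sigma$ exceeds $1$. We have
\[
|f|^{2\chi}a=(f^2a)^{1-\sigma}\,|f|^{1/2}\,a^\sigma,\qquad
(1-\sigma)+\frac1{2r}+\frac\sigma s=1,
\]
so H\"older's inequality yields
\[
\int|f|^{2\chi}a\,dz'\le F^{1-\sigma}\|f\|_r^{1/2}\|a\|_s^\sigma
\le C(1+F)\,E^{1/4}(1+H)^{1/4}.
\]
In the last step we used $1/(4p)+\sigma/s<n/(4p)<1/4$. Now integrate over the unit disc. By H\"older's inequality with exponents $2,4,4$ and by \eqref{F}, the result is at most $C$.
\end{proof}

By mollification, \eqref{sob} extends to continuous $f\in W^{1,2p}(B)$ with compact support, because $U\in L^{p/(n-1)}$ and $p>n$.

We now claim that
\begin{equation}\label{moser}
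v\in W^{2,p}(B),\quad v\ge1,\quad Lv\ge0
\quad\Longrightarrow\quad
\sup_{B_{1/2}}v\le C\|v\|_{L^p(B)} .
\end{equation}
Let $q\ge q_0:=p-n+1>1$ and let $\eta\in C_0^\infty(B)$ be nonnegative. Since $v$ is bounded and $\nabla v\in L^{2p}$, we may take $g=\eta^2v^{q-1}v_j$ in \eqref{div}. Summing over $j$ and using $Lv\ge0$, we obtain
\[
(q-1)\int_B\eta^2v^{q-2}|\partial v|_U^2
\le2\int_B\eta\,v^{q-1}|\partial v|_U|\partial\eta|_U .
\]
By the Cauchy--Schwarz inequality,
\[
\int_B\eta^2v^{q-2}|\partial v|_U^2\le\frac4{(q-1)^2}\int_Bv^q|\partial\eta|_U^2 .
\]
As $q/(q-1)\le q_0/(q_0-1)$, inequality \eqref{sob} for $f=\eta v^{q/2}$ now gives
\[
\Big(\int_B\eta^{2\chi}v^{q\chi}S\Big)^{1/\chi}
\le C\int_B|\partial(\eta v^{q/2})|_U^2
\le C\int_B|\nabla\eta|^2v^qS,
\]
with $C$ independent of $q$. For $m\ge0$ set
\[
q_m=q_0\chi^m,\qquad \rho_m=\tfrac12+2^{-m-1},\qquad
N_m=\Big(\int_{B_{\rho_m}}v^{q_m}S\Big)^{1/q_m}.
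\]
Choosing $\eta\in C_0^\infty(B_{\rho_m})$ with $\eta=1$ on $B_{\rho_{m+1}}$ and $|\nabla\eta|\le C2^m$, we get
\[
N_{m+1}\le(C4^m)^{1/q_m}N_m .
\]
The product of these factors converges, and $S\ge1/C$ by \eqref{ell}. Letting $m\to\infty$ therefore gives $\sup_{B_{1/2}}v\le CN_0$. Finally, by \eqref{ell} and H\"older's inequality,
\[
N_0^{q_0}\le\int_Bv^{p-n+1}(\Delta u)^{n-1}
\le\|v\|_{L^p(B)}^{q_0}\|\Delta u\|_{L^p(B)}^{n-1},
\]
which proves \eqref{moser}.

It remains to choose $v$. Since $\Delta u$ is only known to be in $L^p$, we use its Bedford--Taylor approximation. For $0<\ep<1$ and $z\in B$, let $w_\ep(z)$ be the mean of $w$ over the ball $B(z,\ep)$, and put
\begin{equation}\label{T}
T_\ep w:=\frac{n+1}{\ep^2}(w_\ep-w)
=\frac{2(n+1)}n\int_0^1\tau(1-\tau^{2n})\,(\Delta w)_{\tau\ep}\,d\tau .
\end{equation}
The second equality is Green's formula for smooth $w$, and extends to $w\in W^{2,p}(B_2)$ by approximation. The weight in \eqref{T} is nonnegative and has total mass $1$. Consequently
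\[
T_\ep u\ge0,\qquad
\|T_\ep u\|_{L^p(B)}\le\|\Delta u\|_{L^p(B_2)},\qquad
T_\ep(\psi^{1/n})\ge-K,
\]
where $K=\|\Delta(\psi^{1/n})\|_{L^\infty(B_2)}\le C$. Also $T_\ep u\to\Delta u$ in $L^p(B)$ as $\ep\to0$.

For almost all $z$ and $y$, the inequality between the arithmetic and geometric means gives
\[
U^{j\bar k}(z)\,u_{j\bar k}(y)\ge n\,\psi(z)^{1-1/n}\psi(y)^{1/n}.
\]
Average over $y\in B(z,\ep)$ and subtract the identity $Lu=n\psi$. Together with \eqref{ell}, this shows that
\[
L(T_\ep u)\ge n\psi^{1-1/n}\,T_\ep(\psi^{1/n})\ge-KS .
\]
Since $L|z|^2=S$, the function $v=T_\ep u+K|z|^2+1$ satisfies the hypotheses of \eqref{moser}, and $\|v\|_{L^p(B)}\le C$. Hence $T_\ep u\le C$ on $B_{1/2}$, uniformly in $\ep$. Letting $\ep\to0$ proves the Theorem. \qed

\end{document}
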